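\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Tr}{\mathrm{Tr}}

\begin{document}

\title{The Walsh spectra of Taniguchi's functions:\\ a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the Walsh spectra of Taniguchi's functions on $\F_{2^m}\times\F_{2^m}$ from one elementary identity, without algebraic curves. A theorem of Anbar, Kalayc{\i} and Meidl from 2019 asserts that all these functions, APN or not, have only bent and semibent components. In this generality the assertion is false, for every $m\ge 3$. We show that it holds exactly when the associated polynomial $X^{2^k+1}+\alpha X+\beta$ has at most one root in $\F_{2^m}$, and we give the spectrum in the remaining case. In particular, we obtain a short proof that Taniguchi's APN-functions have the classical spectrum. The same argument covers the APN-functions of Carlet, and of Zhou and Pott.
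\end{abstract}

\section{Introduction}

Let $\V_n$ be an $\F_2$-vector space of even dimension $n=2m$ with a nondegenerate inner product. The {\it Walsh spectrum} of $f:\V_n\to\F_2$ is the set of values of
\[ \widehat f(u)=\sum_{v\in\V_n}(-1)^{f(v)+\langle u,v\rangle}. \]
If these values lie in $\{0,\pm2^{(n+s)/2}\}$, then $f$ is {\it $s$-plateaued}. For $s=0$ one calls $f$ {\it bent}, and for $s=2$ {\it semibent}. The {\it components} of $F:\V_n\to\V_n$ are the functions $F_c=\langle c,F\rangle$ with $c\ne0$, and their spectra together form the Walsh spectrum $\W_F$. If no equation $F(w+v)+F(w)=e$ with $v\ne0$ has more than two solutions $w$, then $F$ is {\it almost perfect nonlinear (APN)}. An APN-function has the {\it classical spectrum} if $2(2^n-1)/3$ of its components are bent and the others are semibent. Not every quadratic APN-function has this property, see \cite{p}.

Throughout, $K=\F_{2^m}$ with $m\ge2$, and $q=2^k$ with $k\ge1$ and $\gcd(k,m)=1$. For $\alpha,\beta\in K^*$, Taniguchi's function on $\V_n=K\times K$ is
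\begin{equation}\label{tani}
F(x,y)=\bigl(xy,\ x^{q^3+q^2}+\alpha x^{q^2}y^q+\beta y^{q+1}\bigr).
\end{equation}
By \cite{tani}, it is APN if and only if
\[ P(X)=X^{q+1}+\alpha X+\beta \]
has no root in $K$.

The main theorem of Anbar, Kalayc{\i} and Meidl \cite[Theorem 3.1]{akm} states that $\W_F=\{0,\pm2^m,\pm2^{m+1}\}$ for all $\alpha,\beta\in K^*$, and in particular that $F$ has the classical spectrum when it is APN. Their argument uses Bezout's theorem and intersection multiplicities. The related APN-functions of Carlet \cite{C11} and of Zhou and Pott \cite{zp} had been treated earlier by Tan, Qu, Ling and Tan \cite{tqlt}. More recent short proofs for bivariate families \cite{cal,gk,ko} rest on the result of K\"olsch, Kriepke and Kyureghyan \cite{kkk} that quadratic $3$-to-$1$ APN-functions have the classical spectrum. This does not directly cover \eqref{tani}: for odd $m$, the value $(0,1)$ has exactly two preimages. We are not aware of a second proof for Taniguchi's functions, nor of an earlier correction to \cite{akm}.

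{\it The theorem of \cite{akm} cannot be proved as stated, because it is false.} Example \ref{ex} is a counterexample which can be checked by hand. In this article we prove its conclusion for all parameters for which it is true, namely when $P$ has at most one root in $K$. This includes the full statement on APN-functions. For all other parameters we show that the values $\pm2^{m+2}$ occur in addition.

The idea is as follows. Apart from some obviously bent ones, the components of $F$ have the form $\Tr(Q(x,y)+\lambda xy)$, and on the linear space of such a component the $K$-valued function $Q$ takes only the values $0$ and $1$. In the APN case $Q$ vanishes only at the origin. On a $3$-dimensional subspace of the linear space, its values would therefore add up to $7=1$, which is impossible for a quadratic function.

Section \ref{method} develops this argument. In Section \ref{spectra} we apply it to Taniguchi's functions, locate the error in \cite{akm}, and recover the classical spectrum for the APN-functions in \cite{C11,zp}.

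\section{An identity and the linear spaces of quadratic functions}\label{method}

\subsection{Linear spaces and linearized polynomials}

We collect some standard facts, see \cite{carlet0}. Let $f:\V_n\to\F_2$ be quadratic with $f(0)=0$. Its {\it linear space} $\Lambda_f$ is the radical of the alternating form $f(v+w)+f(v)+f(w)$. The dimension $s$ of $\Lambda_f$ is even, and $f$ is $s$-plateaued. (All dimensions are over $\F_2$.) By Parseval's identity $\widehat f$ is nonzero at exactly $2^{n-s}$ points, and its values add up to $2^n$. Hence the value $0$ occurs if $s>0$, and both signs occur if $s<n$.

Let $F:\V_n\to\V_n$ be quadratic with $F(0)=0$. For $v\neq0$, let $\delta_v\ge2$ be the size of the kernel of the linear map $w\mapsto F(v+w)+F(v)+F(w)$. We have $v\in\Lambda_{F_c}$ exactly when $c$ is orthogonal to the image of this map. This gives the well-known count
\begin{equation}\label{count}
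\sum_{c\ne0}\bigl(|\Lambda_{F_c}|-1\bigr)=\sum_{v\ne0}(\delta_v-1)\ \ge\ 2^n-1,
\end{equation}
with equality if and only if $F$ is APN.

We write $\Tr$ for the absolute trace of $K$, and $z\mapsto z^{1/q}$ for the inverse of the automorphism $z\mapsto z^q$. Since $\gcd(q-1,2^m-1)=1$, the map $z\mapsto z^{q-1}$ permutes $K^*$. In particular $z^q=z$ only for $z\in\F_2$. The next lemma is also known, see \cite{bbmm}.

\begin{lemma}\label{lin}
Let $c_0,c_1,c_2\in K$ with $c_1\ne0$.
\begin{itemize}
\item[(i)] On $K$, the map $x\mapsto c_1x^q+c_0x$ takes every value at most twice.
\item[(ii)] The map $M(x)=c_1x^q+c_0x+(c_2x)^{1/q}$ has at most four zeros in $K$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The map is additive, and a zero $x\neq0$ is determined by $x^{q-1}=c_0/c_1$.

(ii) For $x,x'\in K$ we have
\begin{equation}\label{wr}
x'M(x)+xM(x')=c_1w+(c_2w)^{1/q},\quad\mbox{where } w=x^qx'+x(x')^q.
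\end{equation}
Fix a zero $x'\ne0$ of $M$, if there is one. For every zero $x$ we get $(c_1w)^q=c_2w$. By (i), this leaves at most two values of $w$, and at most two $x$ for each of them.
\end{proof}

\subsection{Bounding the linear space for a class of quadratic functions}

For $a,b,c,d,\lambda\in K$, consider
\begin{equation}\label{Q}
\begin{split}
f(x,y)&=\Tr\bigl(Q(x,y)+\lambda xy\bigr),\\
Q(x,y)&=ax^{q+1}+bx^qy+cxy^q+dy^{q+1}.
\end{split}
\end{equation}
Expanding and using $\Tr(z)=\Tr(z^{1/q})$, we find
\[ f(x+x',y+y')+f(x,y)+f(x',y')=\Tr\bigl(x'A(x,y)+y'B(x,y)\bigr), \]
where
\begin{align*}
A(x,y)&=ax^q+cy^q+(ax+by)^{1/q}+\lambda y,\\
B(x,y)&=bx^q+dy^q+(cx+dy)^{1/q}+\lambda x.
\end{align*}
So $\Lambda_f$ is the solution set of $A=B=0$. Instead of counting the solutions, we eliminate $\lambda$:
\begin{equation}\label{key}
xA(x,y)+yB(x,y)=Q(x,y)+Q(x,y)^{1/q}.
\end{equation}
Multiplying the equation of a radical by its variable is a known device. For univariate versions see Bracken, Byrne, Markin and McGuire \cite{bbmm0,bbmm}, and Zeng et al.\ \cite[Section 3]{zeng}. We combine it with the smallest case of the Chevalley--Warning argument.

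\begin{lemma}\label{main}
Let $f$ and $Q$ be as in \eqref{Q}. Then $Q(\Lambda_f)\subseteq\F_2$. If $U$ is a subspace of $\Lambda_f$ on which $Q$ vanishes only at the origin, then $\dim U\le2$.
\end{lemma}

\begin{proof}
By \eqref{key}, on $\Lambda_f$ we have $Q=Q^{1/q}$, that is, $Q\in\F_2$. Suppose that $v_1,v_2,v_3\in U$ are linearly independent. Then $Q=1$ at the seven nonzero points of their span, so
\[ \sum_{t_1,t_2,t_3\in\F_2}Q(t_1v_1+t_2v_2+t_3v_3)=1. \]
But the summand is a $K$-linear combination of the products $t_it_j$. Each of these misses one of the three variables, and so sums to $0$. This is a contradiction.
\end{proof}

Lemma \ref{main} is all that the APN-functions require. The next proposition allows $Q$ to vanish on one line.

\begin{proposition}\label{one}
In \eqref{Q}, let $c=0$ and $ad\ne0$. If $Q(1,Y)$ has at most one root in $K$, then $f$ is bent or semibent.
\end{proposition}

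\begin{proof}
As $Q$ is homogeneous and $d\ne0$, its zeros other than the origin are the points $(x,\rho x)$ with $x\neq 0$ and $Q(1,\rho)=0$. If there is no such $\rho$, apply Lemma \ref{main} with $U=\Lambda_f$.

Now let $\rho$ be the only root, and put $L=\{(x,\rho x):x\in K\}$. From $a+b\rho+d\rho^{q+1}=0$ we get
\begin{equation}\label{rho}
\rho\ne0\quad\mbox{and}\quad b+d\rho^q=a/\rho.
\end{equation}
If $\Lambda_f\subseteq L$, then $|\Lambda_f|\le4$ by Lemma \ref{lin}(ii), applied to $A(x,\rho x)$. Otherwise $\Lambda_f$ contains a coset of $Z=\Lambda_f\cap L$ which is disjoint from $L$. Its points have the form $(x,\rho x+z)$ with a fixed $z\ne0$, and by Lemma \ref{main} they satisfy
\[ 1=Q(x,\rho x+z)=(az/\rho)\,x^q+d\rho z^q\,x+dz^{q+1}. \]
Hence $|Z|\le2$ by Lemma \ref{lin}(i). A complement of $Z$ in $\Lambda_f$ has dimension at most $2$ by Lemma \ref{main}. So the even number $\dim\Lambda_f$ is at most $3$, hence at most $2$.
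\end{proof}

\section{The spectra of Taniguchi's functions and of two related classes}\label{spectra}

\subsection{Taniguchi's functions}

We use the inner product $\Tr(xx'+yy')$ on $K\times K$, and begin with the counterexample.

\begin{example}\label{ex}
Let $m=3$ and $k=\alpha=\beta=1$. The component of \eqref{tani} which belongs to $(1,1)$ is
\[ f(x,y)=\Tr(xy+x^{12}+x^4y^2+y^3)=\Tr\bigl(x^3+y^3+(x^2+x)y\bigr). \]
On $\F_8$, the function $\Tr(x^3+x)=x+x^2+\dots+x^6$ is $0$ on $\F_2$ and $1$ elsewhere. Put $\varepsilon(x)=(-1)^{\Tr(x^3+x)}$. Then
\begin{align*}
\sum_{y\in\F_8}\varepsilon(y)(-1)^{\Tr((x^2+x)y)}
&=2\sum_{y\in\F_2}(-1)^{\Tr((x^2+x)y)}-\sum_{y\in\F_8}(-1)^{\Tr((x^2+x)y)}.
\end{align*}
This is $4-8$ for $x\in\F_2$ and $4-0$ otherwise, so it equals $-4\varepsilon(x)$. Therefore
\[ \widehat f(1,1)=-4\sum_{x\in\F_8}\varepsilon(x)^2=-32, \]
whereas \cite[Theorem 3.1]{akm} asserts that $\W_F=\{0,\pm8,\pm16\}$.
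\end{example}

Here $P=X^3+X+1$ has three roots in $\F_8$. In general $P$ has $0$, $1$ or $3$ roots, as is known from Bluher \cite{bl}, and this number decides the spectrum.\footnote{For $m=1$, which we have excluded, $F=(xy,x+xy+y)$ and $\W_F=\{0,\pm2,4\}$.}

\begin{theorem}\label{thm}
Let $F$ be the function \eqref{tani}, where $m\ge2$, $\gcd(k,m)=1$ and $\alpha\beta\ne0$. Let $r$ be the number of roots of $P$ in $K$.
\begin{itemize}
\item[(i)] If $r\le1$, then $\W_F=\{0,\pm2^m,\pm2^{m+1}\}$. If $F$ is APN, then $2(2^{2m}-1)/3$ components are bent and all others are semibent.
\item[(ii)] If $r\ge2$, then $\W_F=\{0,\pm2^m,\pm2^{m+1},\pm2^{m+2}\}$, and the number of $4$-plateaued components is $(2^m-1)(2^m-2)/6$.
\end{itemize}
\end{theorem}

\begin{proof}
The components $F_{\lambda,0}=\Tr(\lambda xy)$, $\lambda\neq0$, are bent. For $\mu\ne0$, the invariance of the trace under $z\mapsto z^q$ gives $F_{\lambda,\mu}=\Tr(Q(x,y)+\lambda xy)$, where
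\[ Q=ax^{q+1}+bx^qy+dy^{q+1},\qquad a^{q^2}=\mu,\quad b^q=\mu\alpha,\quad d=\mu\beta. \]
We have
\begin{equation}\label{PQ}
\beta\,Q(1,y)^q=\beta a^q+\alpha dy^q+\beta d^qy^{q^2+q}=a^q\,P\bigl(d(y/a)^q\bigr).
\end{equation}
Hence $Q(1,Y)$ has exactly $r$ roots in $K$.

(i) By Proposition \ref{one}, every component is bent or semibent. If $N$ of them are semibent, then \eqref{count} reads $3N\ge2^{2m}-1$. So both types occur, and $\W_F$ is as stated. If $F$ is APN, then $r=0$ and $3N=2^{2m}-1$.

(ii) Let $\xi_1\ne\xi_2$ be roots of $P$. They are nonzero since $\beta\ne0$. Moreover $m\ge3$, because for $m=2$ we have $P(\xi)=1+\alpha\xi+\beta$ on $K^*$. By \eqref{PQ}, the elements $\rho_i=a(\xi_i/d)^{1/q}$ are distinct roots of $Q(1,Y)$, and so they satisfy \eqref{rho}. Expanding gives
\[ Q(x+y,\rho_1x+\rho_2y)=a\gamma_1x^qy+a\gamma_2xy^q, \]
where $\gamma_1=1+\rho_2/\rho_1$ and $\gamma_2=1+\rho_1/\rho_2$ are nonzero and do not depend on $\mu$. After this invertible substitution, $F_{\lambda,\mu}$ is the sum of the linear function $\Tr(\lambda\rho_1x^2+\lambda\rho_2y^2)$ and of $\Tr(yM(x))$, where
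\[ M(x)=a\gamma_1x^q+\ell x+(a\gamma_2x)^{1/q},\qquad \ell=\lambda(\rho_1+\rho_2). \]
The linear space of $\Tr(yM(x))$ is $\ker M\times(\mathrm{im}\,M)^\perp$. Thus $F_{\lambda,\mu}$ is $s$-plateaued with $s=2\dim\ker M$, and $s\le4<n$ by Lemma \ref{lin}(ii). Note that $(\lambda,\mu)\mapsto(\ell,a)$ permutes $K\times K^*$.

Let $x,x'\in K$ be linearly independent over $\F_2$, so that $w=x^qx'+x(x')^q\ne0$. By \eqref{wr}, both lie in $\ker M$ if and only if
\[ (aw)^{q-1}=\gamma_2/\gamma_1^q\quad\mbox{and}\quad M(x')=0. \]
The first equation has a unique solution $a\in K^*$, and the second then determines $\ell$. So the $4$-plateaued components correspond bijectively to the $2$-dimensional subspaces of $K$, of which there are $(2^m-1)(2^m-2)/6$. Finally, $M(1)=0$ holds for $2^m-1$ pairs $(\ell,a)$, while only $2^{m-1}-1$ of these subspaces contain $1$. Hence semibent components occur as well, and $\W_F$ is as stated.
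\end{proof}

\begin{remark}
Case (ii) occurs for every $m\ge3$ and every $k$ coprime to $m$. Take $\theta\in K$ outside $\F_4$. Then $\theta^{q^2}\ne\theta$, hence $\theta^{q+1}\ne1$. The elements
\[ \alpha=\frac{1+\theta^{q+1}}{1+\theta}\quad\mbox{and}\quad\beta=1+\alpha=\theta(1+\theta)^{q-1} \]
are nonzero, and $P(1)=P(\theta)=0$.
\end{remark}

\begin{remark}
In our notation, the proof in \cite{akm} considers the curves defined by
\[ A^q=a^qx^{q^2}+\lambda^qy^q+ax+by,\qquad B^q=b^qx^{q^2}+d^qy^{q^2}+\lambda^qx^q+dy, \]
which do not meet at infinity, and argues that they have a multiple intersection point. But their Jacobian determinant is the nonzero constant $ad$, so every intersection is simple. The error concerns the auxiliary curve $xA^q+B^q=0$ of degree $q^2+1$. Its point at infinity is assigned multiplicity $q^2+1$ there, whereas the term $d^qy^{q^2}$ makes it a simple point. The proof in \cite{akm} relies on this step in the APN case too.
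\end{remark}

\subsection{The APN-functions of Carlet and of Zhou and Pott}

Lemma \ref{main} also gives the following result of \cite{tqlt}. The functions in it are APN by \cite{C11} and \cite{zp}, respectively.

\begin{corollary}
The APN-function $F(x,y)=(xy,G(x,y))$ has the classical spectrum in both of the following cases.
\begin{itemize}
\item[(i)] $G=Sx^{2^i+2^j}+Ux^{2^i}y^{2^j}+Vx^{2^j}y^{2^i}+Ty^{2^i+2^j}$, where $i-j=k$, $S,T,U,V\in K$, $ST\ne0$, and $G(X,1)$ has no root in $K$.
\item[(ii)] $G=x^{q+1}+\alpha y^{(q+1)2^j}$, where $m$ and $j$ are even and $\alpha\in K$ is not a cube.
\end{itemize}
\end{corollary}

\begin{proof}
The components $F_{\lambda,0}$ are bent. For $\mu\ne0$, the component $F_{\lambda,\mu}$ has the form \eqref{Q} with
\[ Q=(\mu G)^{2^{-j}}\ \mbox{ in case (i)},\qquad Q=\mu x^{q+1}+(\mu\alpha)^{2^{-j}}y^{q+1}\ \mbox{ in case (ii)}. \]
In both cases $Q$ vanishes only at the origin. In (i) this is the hypothesis. In (ii), another zero would give $\alpha=\mu^{2^j-1}(x/y)^{(q+1)2^j}$, which is a cube because $3$ divides $2^j-1$ and $q+1$. By Lemma \ref{main} all components are bent or semibent, and by \eqref{count} exactly one third of them are semibent.
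\end{proof}

Here, too, the extension to non-APN functions in \cite[Corollary 3.2]{akm} does not hold as stated. The function $(xy,x^3+x^2y+y^3)$ on $\F_8\times\F_8$ is not among the exceptions listed there, but it has the component $f$ of Example \ref{ex}.

\begin{thebibliography}{99}

\bibitem{akm} N. Anbar, T. Kalayc{\i}, W. Meidl, Determining the Walsh spectra of Taniguchi's and related APN-functions. arXiv:1904.12776 (2019). All statements about this paper refer to the arXiv version.

\bibitem{bl} A.W. Bluher, On $x^{q+1}+ax+b$. Finite Fields Appl. 10 (2004), 285--305.

\bibitem{bbmm0} C. Bracken, E. Byrne, N. Markin, G. McGuire, Determining the nonlinearity of a new family of APN functions. In: AAECC-17, Lecture Notes in Comput. Sci., 4851, pp. 72--79, Springer, Berlin, 2007.

\bibitem{bbmm} C. Bracken, E. Byrne, N. Markin, G. McGuire, Fourier spectra of binomial APN functions. SIAM J. Discrete Math. 23 (2009), 596--608.

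\bibitem{cal} M. Calderini, Removing the condition $3\nmid m$ from bivariate APN families. arXiv:2612.15617 (2026).

\bibitem{carlet0} C. Carlet, Boolean functions for cryptography and error correcting codes. In: Boolean Models and Methods in Mathematics, Computer Science, and Engineering, pp. 257--397, Cambridge University Press, 2010.

\bibitem{C11} C. Carlet, Relating three nonlinearity parameters of vectorial functions and building APN functions from bent functions. Des. Codes Cryptogr. 59 (2011), 89--109.

\bibitem{gk} F. G\"olo\u{g}lu, L. K\"olsch, Equivalences of biprojective almost perfect nonlinear functions. arXiv:2111.04197.

\bibitem{ko} L. K\"olsch, On a recent extension of a family of biprojective APN functions. arXiv:2402.11329.

\bibitem{kkk} L. K\"olsch, B. Kriepke, G.M. Kyureghyan, Image sets of perfectly nonlinear maps. Des. Codes Cryptogr. 91 (2023), 1--27.

\bibitem{p} A. Pott, Almost perfect and planar functions. Des. Codes Cryptogr. 78 (2016), 141--195.

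\bibitem{tqlt} Y. Tan, L. Qu, S. Ling, C.H. Tan, On the Fourier spectra of new APN functions. SIAM J. Discrete Math. 27 (2013), 791--801.

\bibitem{tani} H. Taniguchi, On some quadratic APN functions. Des. Codes Cryptogr. 87 (2019), 1973--1983.

\bibitem{zeng} X. Zeng, L. Hu, W. Jiang, Q. Yue, X. Cao, Weight distribution of a $p$-ary cyclic code. arXiv:0901.2391.

\bibitem{zp} Y. Zhou, A. Pott, A new family of semifields with 2 parameters. Adv. Math. 234 (2013), 43--60.

\end{thebibliography}
\end{document}
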